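\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,url}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{Arithmetic improvements of the Welch and Levenstein bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a real line packing of large redundancy cannot even come close to the Welch bound unless the reciprocal of that bound is close to an odd integer.
This improves the Welch bound for every size with $n\geq 4d\log(18d)$ at which that reciprocal is not an odd integer.
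Packings from projective planes and from Kerdock sets show that the improvement has the correct order up to a factor of $\log d$.
The proof rests on a robust form of Neumann's theorem on equiangular lines.
The same tool improves the Levenstein bound and the K\"onig--Tomczak-Jaegermann bound for projection constants.
\end{abstract}

\maketitle

\section{Introduction}

We study how to place $n$ lines through the origin of $\R^d$ so that no two of them make a small angle.
After choosing unit vectors $\phi_1,\dotsc,\phi_n$ along the lines, the task is to minimize the \emph{coherence}
\[
\mu=\max_{i\neq j}|\langle\phi_i,\phi_j\rangle|.
\]
Most packings that are known to be optimal meet a linear programming bound, such as the Welch, orthoplex or Levenstein bound~\cite{Welch,CHS,Lev}.
Iverson, Jasper and Mixon~\cite{IJM} showed that many of them arise from transitive actions of finite groups.
Their method also produces good packings that meet none of these bounds, and for those it is hard to tell whether the packing or the bound is at fault.

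Over the reals there is a classical reason to suspect the bound.
The Welch bound reads
\[
\frac1{\mu^2}\leq w^2,\qquad\text{where } w:=\sqrt{\frac{d(n-1)}{n-d}},
\]
and the packings that achieve equality are the \emph{equiangular tight frames (ETFs)}.
By a theorem of Neumann~\cite[Theorem~3.4]{LS}, more than $2d$ equiangular lines in $\R^d$ can exist only if $1/\mu$ is an odd integer.
Hence the Welch bound is strict for most real sizes; see~\cite{STDH} for further conditions.
However, Neumann's argument takes Galois conjugates of an eigenvalue, so it needs the inner products to have exactly equal moduli.
It does not say by how much the bound fails.

Quantitative improvements are available in other regimes.
Bukh and Cox~\cite{BC} improved the Welch bound when $n-d$ is small, and semidefinite or computer-assisted methods settle individual small sizes~\cite{CW,FJM}.
In the complex case, a window of sizes just below $n=d^2$ was recently shown to contain no ETF~\cite{Gap}.
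We know of no earlier published explicit improvement of the real Welch bound that applies throughout the range $d\log d\ll n\ll d^2$.

This paper supplies one.
We prove in Theorem~\ref{thm:welch} that whenever $d\geq9$ and $n\geq4d\log(18d)$,
\begin{equation}\label{eq:main}
\frac{1}{\mu^2}\;\leq\; w^2-\frac{\dist(w,\,1+2\Z)}{41\log(18d)}.
\end{equation}
The factor $\dist(w,1+2\Z)$ cannot be omitted, since real ETFs do exist in this range.
On the other hand, there is an infinite family of packings for which this factor tends to $1$ while $1/\mu^2=w^2-1$.
Thus, apart from the logarithm and the constant, \eqref{eq:main} is best possible.

The main idea is as follows.
Scale the Gram matrix of a nearly optimal packing so that its off-diagonal entries are close to $\pm1$, and round it to a matrix of odd integers.
If the diagonal has to move by a noticeable amount, then the rounded matrix has very many eigenvalues that are small but nonzero.
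The product of the nonzero eigenvalues of a matrix of odd integers is divisible by a large power of $2$, and this gives a contradiction.
The use of the arithmetic--geometric mean inequality on such a product goes back to Schur and Siegel~\cite{Siegel}.
What gives the right order of magnitude is that we round only a sample of about $d\log d$ of the vectors.

We should say plainly what this does not accomplish.
We do not determine any new optimal packing, and we do not know whether the logarithm can be removed.
Our bounds also say nothing when $w$ is an odd integer, so the existence problem for real ETFs is left where it was.

Section~2 collects the background we need, and Section~3 proves the robust form of Neumann's theorem.
Section~4 applies it to the Welch and Levenstein bounds, and Section~5 gives examples that show how sharp the result is.
Finally, Section~6 treats maximal projection constants, where the same obstruction appears in the second-order term.

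\section{Preliminaries}

Throughout, $\log$ is the natural logarithm and
\[
L:=\log(18d).
\]
We work with two sets of integers,
\[
\Lambda_1:=\Z\qquad\text{and}\qquad\Lambda_2:=1+2\Z,
\]
and we write $\delta_m(x):=\dist(x,\Lambda_m)$ for $m\in\{1,2\}$.
The function $\delta_m$ is $1$-Lipschitz, and $0\leq\delta_m\leq m/2$.
The symbol $\avg$ denotes an average over all ordered pairs $(i,j)$ of distinct indices.

\subsection{Two positivity conditions}
Let $x_1,\dotsc,x_n\in\R^d$ be unit vectors with $d\geq2$, and put $\tau_{ij}=\langle x_i,x_j\rangle$.
The Gram matrix has trace $n$ and rank at most $d$, so Cauchy--Schwarz gives
\begin{equation}\label{eq:Q2}
\sum_{i,j}\tau_{ij}^2\geq\frac{n^2}{d}.
\end{equation}
This is the source of the Welch bound.
We also use the Gegenbauer polynomial of degree four,
\[
Q(\tau):=\tau^4-\frac{6}{d+4}\,\tau^2+\frac{3}{(d+2)(d+4)}.
\]
By the addition formula for spherical harmonics~\cite{DGS},
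\begin{equation}\label{eq:Q4}
\sum_{i,j}c_ic_j\,Q(\tau_{ij})\geq0\qquad(c_1,\dotsc,c_n\in\R).
\end{equation}

\subsection{Singular values}
For a real symmetric $s\times s$ matrix $M$, let $\sigma_1(M)\geq\dotsb\geq\sigma_s(M)$ be the absolute values of its eigenvalues, and let $\|M\|_*=\sum_j\sigma_j(M)$ be its nuclear norm.
The triangle inequality and Cauchy--Schwarz give
\begin{equation}\label{eq:nuc}
\|M\|_*\leq\sum_{i,j}|M_{ij}|
\qquad\text{and}\qquad
\|M\|_*^2\leq s\sum_{i,j}M_{ij}^2 .
\end{equation}
If $G$ is symmetric with $\rank G\leq d$, then Weyl's inequality for singular values gives
\begin{equation}\label{eq:weyl}
\sigma_{d+j}(G-M)\leq\sigma_j(M)\qquad(1\leq j\leq s-d).
\end{equation}

\begin{lemma}\label{lem:prod}
Let $m\in\{1,2\}$, and let $B$ be a symmetric matrix of rank $r\geq1$ with all entries in $\Lambda_m$.
Then $\sigma_1(B)\dotsm\sigma_r(B)\geq m^{r-1}$.
\end{lemma}

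\begin{proof}
The product of the nonzero eigenvalues of $B$ equals the sum of its principal $r\times r$ minors, so it is a nonzero integer.
Suppose $m=2$.
In any $r\times r$ submatrix, subtracting the first row from the others makes $r-1$ rows even.
Hence every such minor is divisible by $2^{r-1}$, and so is their sum.
\end{proof}

\section{A robust form of Neumann's theorem}

Neumann's theorem says that if a large Gram matrix of small rank has entries $\pm1$ off the diagonal, then its constant diagonal is an odd integer.
The following result bounds the distance from the diagonal to $\Lambda_m$ in terms of the error committed off the diagonal.

\begin{theorem}\label{thm:robust}
Let $m\in\{1,2\}$, $d\geq9$, $s\geq4dL$ and $1\leq a\leq\sqrt{2d}$.
Let $G$ be a real positive semidefinite $s\times s$ matrix of rank at most $d$ whose diagonal entries all equal $a$.
Then every symmetric matrix $S$ with zero diagonal and off-diagonal entries in $\Lambda_m$ satisfies
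\[
\|G-aI-S\|_*\geq\frac{s\,\delta_m(a)}{10}.
\]
\end{theorem}

\begin{proof}
Put $\eta=\delta_m(a)$ and $E=G-aI-S$.
Suppose for a contradiction that $\|E\|_*<s\eta/10$, so that in particular $\eta>0$.
Choose $a_0\in\Lambda_m$ with $|a-a_0|=\eta$, and define
\[
B:=a_0I+S,\qquad X:=(a-a_0)I+E.
\]
Then $B=G-X$, and every entry of $B$ lies in $\Lambda_m$.
Write $t=s/d$, and note that $t\geq4\log162>20$.

First we show that $B$ has large rank.
The kernel of $X$ is the eigenspace of $E$ for the eigenvalue $a_0-a$, whose absolute value is $\eta$.
Its dimension is therefore at most $\|E\|_*/\eta<s/10$.
Since $X=G-B$, the rank $r$ of $B$ exceeds $0.9s-d$.
As $d<s/20$, it follows that
\begin{equation}\label{eq:rank}
r-d>0.8\,s.
\end{equation}

Next we show that most eigenvalues of $B$ are small.
We have $\|X\|_*\leq s\eta+\|E\|_*\leq1.1\,s\eta$, and so \eqref{eq:weyl} gives
\[
\sum_{j=d+1}^{r}\sigma_j(B)\leq1.1\,s\eta .
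\]
For the remaining eigenvalues, we use $\|G\|_*=\tr G=sa$ and $\eta\leq1\leq a$ to obtain
\[
\sum_{j=1}^{d}\sigma_j(B)\leq\|G\|_*+\|X\|_*\leq3sa.
\]
Apply the arithmetic--geometric mean inequality to each of these two groups.
By Lemma~\ref{lem:prod}, \eqref{eq:rank} and the bound $\eta\leq m/2$,
\[
m^{r-d}\leq m^{r-1}\leq\prod_{j=1}^r\sigma_j(B)
\leq(3ta)^d\left(\frac{1.1\,s\eta}{r-d}\right)^{r-d}
\leq(3ta)^d\left(\frac{11m}{16}\right)^{r-d}.
\]
Thus $(16/11)^{r-d}\leq(3ta)^d$.
Since $0.8\log(16/11)>0.29$, taking logarithms and using \eqref{eq:rank} once more yields
\[
0.29\,t\leq\log(3a)+\log t.
\]
However, $\log(3a)\leq\frac12\log(18d)\leq0.125\,t$, and $\log t\leq0.15\,t$ because $t\geq20$.
This is a contradiction.
\end{proof}

Applied to an $n\times n$ matrix, Theorem~\ref{thm:robust} only says that the average off-diagonal error is at least of order $1/n$.
Passing to a sample replaces $n$ by $4dL$, regardless of how large $n$ is.

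\begin{cor}\label{cor:avg}
Let $m\in\{1,2\}$, $d\geq9$, $n\geq4dL$ and $1\leq a\leq\sqrt{2d}$.
Then any unit vectors $x_1,\dotsc,x_n\in\R^d$ satisfy
\[
\avg\,\delta_m\big(a\langle x_i,x_j\rangle\big)\geq\frac{\delta_m(a)}{40\,dL}
\qquad\text{and}\qquad
\avg\,\delta_m\big(a\langle x_i,x_j\rangle\big)^2\geq\frac{\delta_m(a)^2}{400\,dL}.
\]
\end{cor}

\begin{proof}
Put $e_{ij}=\delta_m(a\langle x_i,x_j\rangle)$ and $s=\lceil4dL\rceil$, so that $s\leq n$ and $s-1\leq4dL$.
Let $T$ be any set of $s$ indices, and let $G=[a\langle x_i,x_j\rangle]_{i,j\in T}$.
Form $S$ by rounding the off-diagonal entries of $G$ to nearest elements of $\Lambda_m$, breaking ties symmetrically.
Then $G-aI-S$ has zero diagonal, and its off-diagonal entries have absolute values $e_{ij}$.
By Theorem~\ref{thm:robust} and \eqref{eq:nuc},
\[
\sum_{\substack{i,j\in T\\ i\neq j}}e_{ij}\geq\frac{s\,\delta_m(a)}{10}
\qquad\text{and}\qquad
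\sum_{\substack{i,j\in T\\ i\neq j}}e_{ij}^2\geq\frac{s\,\delta_m(a)^2}{100}.
\]
Now divide by $s(s-1)$ and average over all choices of $T$.
\end{proof}

\section{Improved packing bounds}

In this section, $\phi_1,\dotsc,\phi_n\in\R^d$ are unit vectors with coherence $\mu$, and $n\geq2d$.
We write
\[
a:=\frac1\mu\qquad\text{and}\qquad z_{ij}:=a\langle\phi_i,\phi_j\rangle,
\]
so that $|z_{ij}|\leq1$ for $i\neq j$.
Recall that $w^2=d(n-1)/(n-d)$, and note that $d\leq w^2\leq2d$.

\subsection{The Welch bound}
Inequality \eqref{eq:Q2} says precisely that $\avg\,z_{ij}^2\geq a^2/w^2$.
Equivalently,
\begin{equation}\label{eq:slack}
\avg\,(1-z_{ij}^2)\leq\frac{w^2-a^2}{w^2}.
\end{equation}
The left side is nonnegative, which recovers the Welch bound $a\leq w$.
In particular $1\leq a\leq\sqrt{2d}$, as Corollary~\ref{cor:avg} requires.

\begin{theorem}\label{thm:welch}
If $d\geq9$ and $n\geq4dL$, then any $n$ unit vectors in $\R^d$ have coherence satisfying
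\[
\frac1{\mu^2}\leq w^2-\frac{\delta_2(w)}{41L}.
\]
\end{theorem}

\begin{proof}
Put $\theta=w^2-a^2\geq0$.
For $|z|\leq1$ we have $\delta_2(z)=1-|z|\leq1-z^2$.
By Corollary~\ref{cor:avg} and \eqref{eq:slack},
\[
\frac{\delta_2(a)}{40\,dL}\leq\avg\,\delta_2(z_{ij})\leq\frac{\theta}{w^2}\leq\frac{\theta}{d},
\]
and so $\delta_2(a)\leq40L\theta$.
Moreover, $w-a=\theta/(w+a)\leq\theta$.
Since $\delta_2$ is $1$-Lipschitz,
\[
\delta_2(w)\leq\delta_2(a)+(w-a)\leq(40L+1)\theta\leq41L\theta.\qedhere
\]
\end{proof}

The size $n=d(d+1)/2$ is the real counterpart of the size $n=d^2$ in Zauner's conjecture.
Here $w^2=d+2$, and $n\geq4dL$ as soon as $d\geq55$.

\begin{cor}\label{cor:gerzon}
If $d\geq55$, then any $d(d+1)/2$ unit vectors in $\R^d$ have coherence satisfying
\[
\frac1{\mu^2}\leq d+2-\frac{\delta_2(\sqrt{d+2})}{41L}.
\]
\end{cor}

The sequence $\sqrt{d+2}$ is equidistributed modulo $2$.
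Hence, for each $\epsilon\in(0,1)$, the numerator above is at least $\epsilon$ for a set of dimensions of density $1-\epsilon$.

\subsection{The Levenstein bound}
For $n>d(d+1)/2$, the Levenstein bound~\cite{Lev} states that $1/\mu^2\leq\ell^2$, where
\[
\ell:=\sqrt{\frac{(d+2)(n-d)}{3n-d^2-2d}}.
\]
Equality forces every off-diagonal $z_{ij}$ to be $0$ or $\pm1$, so this time we round to $\Lambda_1=\Z$.

\begin{theorem}\label{thm:lev}
If $d\geq55$ and $n>d(d+1)/2$, then any $n$ unit vectors in $\R^d$ have coherence satisfying
\[
\frac1{\mu^2}\leq\ell^2-\frac{\delta_1(\ell)^2}{2200\,L}.
\]
\end{theorem}

\begin{proof}
Put $\theta=\ell^2-a^2$, and note that $\ell^2\geq(d+2)/3$.
If $\mu^2>6/(d+4)$, then $\theta\geq d/6$ and we are done.
We may therefore assume that $\mu^2\leq6/(d+4)$.
Write $\tau_{ij}=\langle\phi_i,\phi_j\rangle$ and expand
\[
\tau^2(\tau^2-\mu^2)=Q(\tau)+\left(\frac6{d+4}-\mu^2\right)\tau^2-\frac3{(d+2)(d+4)}.
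\]
By \eqref{eq:Q2} and \eqref{eq:Q4},
\[
\sum_{i,j}\tau_{ij}^2(\tau_{ij}^2-\mu^2)\geq n^2\left(\frac3{d(d+2)}-\frac{\mu^2}d\right).
\]
The diagonal terms contribute $n(1-\mu^2)$, and so
\[
0\leq\sum_{i\neq j}\tau_{ij}^2(\mu^2-\tau_{ij}^2)\leq\frac{n(n-d)}d\left(\mu^2-\frac1{\ell^2}\right).
\]
In particular $a\leq\ell$.
Multiplying by $a^4/(n(n-1))$, we obtain
\[
\avg\,z_{ij}^2(1-z_{ij}^2)\leq\frac{n-d}{d(n-1)}\cdot\frac{a^2\theta}{\ell^2}\leq\frac\theta d .
\]

For $|z|\leq1$ we have $\delta_1(z)^2\leq\frac43z^2(1-z^2)$, as one checks separately for $|z|\leq\frac12$ and $|z|\geq\frac12$.
Corollary~\ref{cor:avg} now gives
\[
\theta\geq\frac{3\,\delta_1(a)^2}{1600\,L}.
\]
If $\theta\geq\delta_1(\ell)/2$, then $\theta\geq\delta_1(\ell)^2$ and we are done.
Otherwise $\ell-a\leq\theta<\delta_1(\ell)/2$, and hence $\delta_1(a)\geq\delta_1(\ell)/2$.
In that case $\theta\geq3\delta_1(\ell)^2/(6400L)$, which suffices.
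\end{proof}

A complete system of real mutually unbiased bases has $n=d(d+2)/2$ vectors, and for this size $\ell=\sqrt d$.
Such a system can exist in dimension $d\geq55$ only if $d$ is a square.
Theorem~\ref{thm:lev} makes this robust: for nonsquare $d\geq55$, every packing of this size has $1/\mu^2\leq d-\delta_1(\sqrt d)^2/(2200L)$.

\section{Examples}

We now compare Theorem~\ref{thm:welch} with known constructions.

\begin{example}
For each odd prime power $q$, Taylor's unitary two-graph~\cite{Taylor} gives an ETF of $q^3+1$ vectors in $\R^{q^2-q+1}$, with $w=q$.
These satisfy $n\geq4dL$ for large $q$.
Thus any correction to the Welch bound in this range has to vanish for infinitely many sizes, as ours does.
\end{example}

\begin{example}\label{ex:flag}
The following is a variant of the Steiner construction~\cite{FMT}.
Let $q\equiv3\bmod4$ be a prime power.
Then there is a projective plane of order $q$, and there is a Hadamard matrix of order $q+1$.
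Index the coordinates of $\R^d$ by the $d=q^2+q+1$ points of the plane.
On each line of the plane, place the $q+1$ rows of the Hadamard matrix, scaled to have unit norm.
This produces $n=(q+1)d$ vectors.
Two vectors on the same line are orthogonal.
Two vectors on different lines share exactly one coordinate, and so their inner product is $\pm1/(q+1)$.
Consequently,
\[
\frac1{\mu^2}=(q+1)^2,\qquad\text{whereas}\qquad w^2=\frac{n-1}{q}=(q+1)^2+1.
\]
Since $q+1$ is even, $\delta_2(w)\to1$ as $q\to\infty$.
Let $\mu_{\mathrm{opt}}$ denote the optimal coherence for this size.
For large $q$, this packing and Theorem~\ref{thm:welch} together give
\[
\frac1{42L}\leq w^2-\frac1{\mu_{\mathrm{opt}}^2}\leq1.
\]
Hence Theorem~\ref{thm:welch} is sharp up to a factor of order $\log d$.
\end{example}

\begin{example}\label{ex:kerdock}
For $d=4^k$, Kerdock sets produce $d/2+1$ mutually unbiased bases in $\R^d$~\cite{CCKS}.
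Discard one basis, so that $n=d^2/2$ is too small for the orthoplex bound to apply.
Then $1/\mu^2=d$ and $w^2=d+2+2/(d-2)$, and again $\delta_2(w)\to1$.
For large $k$, the quantity $w^2-1/\mu_{\mathrm{opt}}^2$ therefore lies between $1/(42L)$ and $2+2/(d-2)$.
\end{example}

\begin{rem}
In one special case the logarithm can be removed and the constant made exact.
Suppose that $d$ is odd, that $a=1/\mu$ is an even integer, and that every off-diagonal $z_{ij}$ is $0$ or $\pm1$.
If $d+1$ of the vectors were pairwise nonorthogonal, their scaled Gram matrix would be congruent modulo $2$ to $J-I$, where $J$ is the all-ones matrix.
Since $d+1$ is even, it would have odd determinant, which is impossible in rank $d$.
By Tur\'an's theorem, at least $n(n/d-1)$ ordered pairs are therefore orthogonal.
This says that $\avg\,(1-z_{ij}^2)\geq1/w^2$, and \eqref{eq:slack} yields
\[
\frac1{\mu^2}\leq w^2-1.
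\]
Example~\ref{ex:flag} achieves equality.
We do not know whether that packing is optimal among all real packings of its size.
\end{rem}

\section{Maximal projection constants}

Let $\lambda(d)$ be the largest absolute projection constant of a $d$-dimensional real normed space.
By a formula of Chalmers and Lewicki~\cite{CL}, $\lambda(d)$ is the supremum of
\[
F:=\sum_{i,j=1}^nt_it_j\,|\langle u_i,u_j\rangle|
\]
over all $n$, all Parseval frames $u_1,\dotsc,u_n$ for $\R^d$, and all unit vectors $t\in\R^n$ with nonnegative entries.
The bound
\[
\lambda(d)\leq K_d:=\frac{2+(d-1)\sqrt{d+2}}{d+1}
\]
was stated by K\"onig and Tomczak-Jaegermann~\cite{KT}.
A complete proof, based on ideas from~\cite{BC}, appears in~\cite{DL}.
Equality holds when $\R^d$ contains $d(d+1)/2$ equiangular lines.
Below we run a polynomial argument of the kind used in those papers, keep track of its error terms, and feed them to Corollary~\ref{cor:avg}.

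\begin{theorem}\label{thm:proj}
There is an absolute constant $c>0$ such that, for all sufficiently large $d$,
\[
\lambda(d)\leq K_d-c\,\frac{\delta_2(\sqrt{d+2})^2}{\sqrt d\,\log d}.
\]
\end{theorem}

\begin{proof}
Put $a=\sqrt{d+2}$ and $\alpha=1/a$, so that $K_d=(a-1)(a+2)/(a+1)$.
Fix $u_i$ and $t_i$ as above, and let $\Delta=K_d-F$.
It suffices to bound $\Delta$ from below, and we may assume that $\Delta\leq\alpha$.
Discard any zero vectors $u_i$, and define
\[
x_i=\frac{u_i}{\|u_i\|},\qquad v_i=t_i\|u_i\|,\qquad Z=\sum_iv_i.
\]
Let $\tau=\langle x_i,x_j\rangle$, where $i$ and $j$ are drawn independently with probabilities $v_i/Z$.
Then $F=Z^2\,\E|\tau|$.

We begin with bounds on $Z$ and $\E\tau^2$.
Cauchy--Schwarz gives $Z^2\leq\sum_i\|u_i\|^2=d$.
Put $D_i=t_i/\|u_i\|$.
Since $D_iD_j\leq(D_i^2+D_j^2)/2$ and the frame is Parseval,
\[
Z^2\,\E\tau^2=\sum_{i,j}D_iD_j\langle u_i,u_j\rangle^2\leq\sum_iD_i^2\|u_i\|^2\leq1.
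\]
It follows that $F\leq Z$.
As $F\geq K_d-1$, for large $d$ we have
\[
Z^2\geq\frac d2\qquad\text{and}\qquad\E\tau^2\leq\frac2d.
\]

Next, consider the polynomial $p(y)=(y-\alpha)^2(1-y)(y+1+2\alpha)$, which is nonnegative on $[0,1]$.
Expanding it gives the identity
\[
\kappa\,|\tau|=A\tau^2+B-Q(\tau)-p(|\tau|),
\]
where $\kappa=2\alpha(1+\alpha)^2$ and
\[
A=1+2\alpha+3\alpha^2-\frac6{d+4},\qquad B=\alpha^2(1+2\alpha)+\frac3{(d+2)(d+4)}.
\]
Both $A$ and $B$ are positive, and $A+Bd=2(1+2\alpha)(1-\alpha^2)=\kappa K_d$.
Take expectations and multiply by $Z^2$ to get
\[
\kappa F\leq\kappa K_d-Z^2\big(\E Q(\tau)+\E p(|\tau|)\big).
\]
Both expectations are nonnegative, the first by \eqref{eq:Q4}.
Since $\kappa\leq8\alpha$,
\begin{equation}\label{eq:errors}
\E Q(\tau)+\E p(|\tau|)\leq\frac{16\,\alpha\Delta}{d}.
\end{equation}

We draw two conclusions from \eqref{eq:errors}.
First,
\[
\E\tau^4\leq\E Q(\tau)+\frac{6}{d+4}\,\E\tau^2\leq\frac{28}{d^2},
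\]
and therefore $|\tau|>1/2$ with probability at most $448/d^2$.
Second, let $Y=(a|\tau|-1)^2$ if $|\tau|\leq1/2$, and let $Y=0$ otherwise.
Then $Y\leq2a^2p(|\tau|)$, and therefore $\E Y\leq32a\Delta/d$.

Now put $N=\lceil4dL\rceil$, and draw $2N$ of the vectors $x_i$ independently with probabilities $v_i/Z$.
Call a pair of draws \emph{close} if their inner product exceeds $1/2$ in absolute value.
The expected number of unordered close pairs is at most $896N^2/d^2$.
By Markov's inequality, there are more than $N$ of them with probability at most $896N/d^2$, which is less than $1/2$ for large $d$.
Similarly, the sum of $Y$ over all ordered pairs of distinct draws exceeds $256N^2a\Delta/d$ with probability at most $1/2$.
Fix an outcome for which neither event occurs.
Delete one member of each close pair, and then delete further vectors until exactly $N$ remain.

The remaining vectors have no close pairs, and $\delta_2(a\tau)^2\leq(a|\tau|-1)^2$ for every real $\tau$.
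Corollary~\ref{cor:avg} applies because $a\leq\sqrt{2d}$, and it gives
\[
N(N-1)\,\frac{\delta_2(a)^2}{400\,dL}\leq\frac{256\,N^2a\Delta}{d}.
\]
Hence $\Delta\geq\delta_2(a)^2/(204800\,aL)$, as desired.
\end{proof}

\begin{rem}
Theorem~\ref{thm:proj} is also sharp up to the logarithm.
For $d=4^k$, take all $d/2+1$ bases in Example~\ref{ex:kerdock}, scaled to form a Parseval frame, and take equal weights $t_i$.
Then
\[
F=\frac{d^{3/2}+2}{d+2}=\sqrt d-\frac2{\sqrt d}+O\!\left(\frac1d\right),
\qquad\text{while}\qquad
K_d=\sqrt d-\frac1{\sqrt d}+O\!\left(\frac1d\right).
\]
Moreover, $\delta_2(\sqrt{d+2})\to1$ along this sequence.
For large $k$, we therefore have
\[
\frac{c}{2\sqrt d\,\log d}\leq K_d-\lambda(d)\leq\frac{1+o(1)}{\sqrt d}.
\]
\end{rem}

\end{document}
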